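\documentclass[a4paper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}

\title{The longest obstructions to partitioning permutations into monotone subsequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Call a permutation \emph{$k$-critical} if it is minimal subject to not being a
union of $k$ monotone subsequences. W\"arn constructed $k$-critical permutations
of length at least $(k/6)^{2.46}$, and a theorem of Feder and Hell bounds their
length by $k^{O(k^2)}$.

We improve both bounds, and show that the longest $k$-critical permutation has
length $2^{\Theta(k^2)}$.
\end{abstract}

\section{Introduction}

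We regard a permutation $\pi$ of length $n$ as the sequence $\pi(1) \ldots
\pi(n)$. Its \emph{patterns} are the permutations ordered like its subsequences.
We call $\pi$ \emph{$k$-coverable} if it is a union of $k$ subsequences, each
increasing or decreasing, and \emph{$k$-critical} if it is not $k$-coverable but
all its shorter patterns are. Let $C(k)$ be the greatest length of a
$k$-critical permutation. Thus $C(k)$ measures how long the patterns are that
one must inspect in order to know that a permutation is $k$-coverable.

K\'ezdy, Snevily and Wang \cite{kezdy} proved that $C(k)$ is finite, and Feder
and Hell \cite{feder} proved that $C(k) \le k^{O(k^2)}$. Finiteness has since
been extended from permutations to separated layouts of bipartite graphs of
bounded degree by Haun, Merker and Pupyrev \cite{haun}. In the other direction,
W\"arn \cite{warn} refuted Barber's conjecture that $C(k) = \binom{k+2}{2}$ by
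proving $C(k) \ge (k/6)^{2.46}$. He asked whether the growth of $C(k)$ is
polynomial or exponential.

We determine the order of $\log C(k)$. Our main result is that
\[
2^{k^2/61440 - O(k)} \le C(k) \le 2^{k^2 + O(k \log k)}.
\]
In particular $C(k)$ grows faster than $a^k$ for every constant $a$. We have not
tried to optimise the two constants.

The theorem of Feder and Hell holds more generally for partitions of perfect
graphs into $k$ cliques and independent sets. Since permutation graphs are
perfect, our lower bound shows that in this setting too their exponent is
correct up to a factor of $O(\log k)$. Our upper bound depends on the geometry
of the plane, and we prove it only for permutations.

The paper is organised as follows. Section 2 restates the problem in terms of
colourings of weighted points. Section 3 describes the pieces of our
construction, and Section 4 puts them together to prove the lower bound.
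Section 5, which can be read directly after Section 2, contains the upper bound.
Section 6 lists some questions that remain.

\section{Initial remarks}

We identify $\pi$ with the set of points $(i, \pi(i))$. Conversely, any finite
set of points in the plane, no two sharing a coordinate, defines a permutation.
Sequences of points are read from left to right.

Following \cite{warn}, a permutation is \emph{$(r,s)$-coverable} if it is a
union of $r$ increasing and $s$ decreasing sequences, possibly empty. The
minimal permutations without this property are \emph{$(r,s)$-critical}, and
$C(r,s)$ is their greatest length. By reflection, $C(r,s) = C(s,r)$.

Suppose the points are coloured red and blue. A \emph{red chain} is a decreasing
sequence of red points, and a \emph{blue chain} is an increasing sequence of
blue points. The colouring is \emph{$(r,s)$-good} if red chains have at most $r$
points and blue chains have at most $s$ points. The following fact is standard.

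\begin{lem}\label{good}
A permutation is $(r,s)$-coverable iff it has an $(r,s)$-good colouring.
\end{lem}

\begin{proof}
Given a partition into $r$ increasing and $s$ decreasing sequences, colour the
former red and the latter blue. Conversely, given a good colouring, let the
\emph{$i$th red track} be the set of red points $p$ such that the longest red
chain ending at $p$ has $i$ points. Track numbers strictly increase along every
red chain, so each of the $r$ red tracks is an increasing sequence. The $s$ blue
tracks are defined in the same way, and are decreasing.
\end{proof}

In particular $C(k,0) = k+1$. We pass between $C(r,s)$ and $C(k)$ using the
following result of W\"arn \cite[Lemma 9 and Proposition 15]{warn}.

\begin{lem}\label{pass}
For every $k$ we have $\max_{r+s=k} C(r,s) \le C(k) \le \sum_{r+s=k} C(r,s)$.
\end{lem}

For the construction it is convenient to give every point a \emph{red weight}
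and a \emph{blue weight}, each a positive integer or $\infty$. The weight of a
chain is the sum of the weights of its points in the colour of the chain. A
colouring of a weighted permutation is $(r,s)$-good if red chains have weight at
most $r$ and blue chains have weight at most $s$. An infinite weight thus
forbids a point from taking that colour.

\begin{lem}\label{weights}
Let $X$ be a weighted permutation with no $(r,s)$-good colouring. Suppose $D_1,
\ldots, D_N$ are disjoint subsets of $X$ such that each $X \setminus D_i$ has an
$(r,s)$-good colouring. Then $C(r,s) \ge N$.
\end{lem}

\begin{proof}
We may change infinite weights to $r+s+1$. Replace each point, of red weight
$\alpha$ and blue weight $\beta$, by a tiny block made of $\alpha$ increasing
runs of length $\beta$, each run above and to the left of the next. Call the
resulting unweighted permutation $\pi$. The longest decreasing and increasing
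sequences in the block have lengths $\alpha$ and $\beta$. So, colouring whole
blocks, we see that $\pi$ becomes $(r,s)$-coverable when the blocks of any one
$D_i$ are removed.

Suppose $\pi$ had a good colouring. Colour a point of $X$ blue if some run in
its block is entirely blue, and red otherwise. In the first case the block
contains a blue chain of $\beta$ points, and in the second a red chain of
$\alpha$ points. So this colouring of $X$ is good, a contradiction. Hence $\pi$
has an $(r,s)$-critical subset, and this subset meets the blocks of every $D_i$.
\end{proof}

\section{Building blocks}

Our permutation will be made of $g$ nested generations. Each generation forces a
good colouring to make one of $2^d$ choices, and hands this choice, with all the
earlier ones, to the next generation. Each of the $2^{gd}$ outcomes is then
ruled out by its own set of points. We will arrange that $r$ and $s$ are only
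$O(g+d)$.

Fix $d \ge 1$, and put $M = 2^d$ and $H = 8d+3$. Let $\rho$ be the operation of
turning the plane anticlockwise through a right angle about the origin and
exchanging the two colours. It takes chains to chains.

The points will be grouped into small clusters called \emph{cells}, and the
cells will be arranged along directed horizontal and vertical \emph{lines}. We
describe only lines that point east, and we give these the colour red. All other
lines are images of these under powers of $\rho$, so horizontal lines are red
and vertical lines are blue.

Each cell lies on two lines, its \emph{owner} and its \emph{reader}. The
direction of the reader is always that of the owner turned clockwise through a
right angle. So the cells read by a line pointing east are images under $\rho$
of cells owned by such a line. A point is \emph{flipped} if its colour differs
from that of its owner. Some points are declared \emph{rigid}, and these have
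infinite weight in the colour of their reader.

A line pointing east specifies the red weights of its points and the order of
their heights. It also has a \emph{capacity}. A colouring \emph{obeys} the line
if no rigid point on it is flipped and no red chain on it has weight greater
than the capacity. Rigid points in the cells that the line reads are then blue
and play no part. We leave them out of the description, and give them any
heights compatible with the shape of their cell.

We begin with the cells in which choices are made. A \emph{tree} of depth $0$ is
a single point, called a \emph{leaf}. A tree of depth $j+1$ is obtained from the
permutation 4 2 6 1 5 3 by replacing the terms 1 and 3 with small trees $L$ and
$L'$ of depth $j$. We name the terms 4, 2, 6, 5 as $p, q, p', q'$, as in Figure
\ref{treefig}. The points $q, q'$ are rigid. The points $p, p'$ are called
\emph{switches}, and are \emph{siblings} of one another. Note that two siblings
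form an increasing sequence, as do all the leaves.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.6]
\draw[gray] (1,4) -- (2,2) -- (3.5,1.25);
\draw[gray] (3,6) -- (5,5) -- (5.75,3.5);
\fill (1,4) circle (0.12) node[left] {$p$};
\fill (2,2) circle (0.12) node[left] {$q$};
\fill (3,6) circle (0.12) node[left] {$p'$};
\fill (5,5) circle (0.12) node[right] {$q'$};
\draw (3.5,0.5) rectangle (4.5,1.5);
\draw (5.5,2.5) rectangle (6.5,3.5);
\node at (4,1) {$L$};
\node at (6,3) {$L'$};
\end{tikzpicture}
\caption{A tree}
\label{treefig}
\end{figure}

The \emph{path} to a leaf of $L$ consists of $p$, $q$ and the path to that leaf
within $L$. The path to a leaf of $L'$ consists of $p'$, $q'$ and the path
within $L'$. In depth $0$ the path is the leaf itself. The \emph{stem} of a leaf
is its path with the leaf removed. The \emph{cut} of a leaf consists of the leaf
and the siblings of all the switches on its path. Paths and cuts are decreasing
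sequences.

From now on trees have depth $d$. We give leaves red weight $3$ and all other
points red weight $4$, so that paths have weight $H$ and stems have weight
$H-3$.

\begin{lem}\label{tree}
Every decreasing sequence in a tree has red weight at most $H$. If it avoids the
cut of a leaf $u$, then either it is the stem of $u$ or it has red weight at
most $H-4$. No leaf has height strictly between those of $u$ and the last point
of its stem.
\end{lem}

\begin{proof}
A decreasing sequence meets at most one of $L$, $L'$ and contains at most two of
$p, q, p', q'$. If it contains two, then either they are $p, q$ and it misses
$L'$, or they are $p', q'$ and it misses $L$. By induction, it contains at most
$2d$ points other than leaves, and if it contains exactly $2d$ then it is a path
or a stem. In all other cases its weight is at most $4(2d-1)+3 = H-4$. The cut
of $u$ contains $u$ and meets the stem of every other leaf, so the first two
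claims follow. The last claim is clear in depth $1$, and each subtree of depth
$1$ occupies an interval of heights.
\end{proof}

For $n$ a multiple of $M$, a \emph{forest} of size $n$ consists of trees
numbered $0, \ldots, n/M-1$ followed by a rigid point of red weight $H$, called
the \emph{guard}. Each of these lies above and to the right of the one before.
We number the leaves $0, \ldots, n-1$ from left to right, so leaf $u$ belongs to
tree $\lfloor u/M \rfloor$.

Next we describe the cells that pass a choice on. Every line has a \emph{size}
$n$, and owns \emph{output cells} $O_1, \ldots, O_t$, in this order from left to
right, for some $t \ge 1$. Each $O_j$ is an increasing sequence of points of red
weight $1$. A \emph{bar} is a decreasing sequence with one point in each $O_j$.
A \emph{fence} is a bar of rigid points. A \emph{gate} consists of $t$ bars,
each entirely above the next. The $j$th point of the $j$th bar of a gate is
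called a \emph{pin}, and the other points of the gate are rigid. The output
cells will be made up of fences and of gates numbered $0, \ldots, n-1$ from the
bottom. The pins of gate $u$, one in each $O_j$, have \emph{index} $u$.

Every decreasing sequence of $t$ points in a gate contains a pin. Indeed, it has
one point in each $O_j$, say from bar $f(j)$. The map $f$ from $\{1, \ldots,
t\}$ to itself is non-decreasing, and so has a fixed point.

We use two kinds of line. A \emph{light line} of size $n$ has cells
\[ A,\ O_1,\ \ldots,\ O_t,\ B \]
from left to right. It reads $A$ and $B$, which are output cells of lines of
size $n$. We call their pins the \emph{input pins}, and write $a_u$ and $b_u$
for those of index $u$. They have red weight $1$. Heights are arranged in bands
$0, \ldots, n-1$, numbered from the bottom, where band $u$ contains from top to
bottom
\[ a_u, \quad \text{gate } u, \quad b_u, \quad \text{fence } u. \]
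The capacity is $t+1$. The line is in \emph{state $u$} if its flipped points are
exactly its input and output pins of index $u$.

\begin{lem}\label{light}
Each state of a light line obeys the line. Conversely, suppose that a colouring
obeys the line and flips $a_u$ and $b_v$. Then $u \le v$, and if $u = v$ then
all output pins of index $u$ are flipped.
\end{lem}

\begin{proof}
In state $u$, a red chain of weight more than $t+1$ would consist of $a_u$,
$b_u$ and $t$ points of gate $u$. One of these would be a pin, but the pins of
gate $u$ are blue.

For the converse, if $v < u$ then $a_u$, fence $u$ and $b_v$ form a red chain of
weight $t+2$. If $v = u$, we may put any bar of gate $u$ in place of the fence,
so the pin of that bar must be blue.
\end{proof}

A \emph{heavy line} of size $n$, where $M$ divides $n$, has cells
\[ A,\ T,\ O_1,\ \ldots,\ O_t,\ T',\ B \]
from left to right. It owns $T$, which is a forest of size $n$. It reads $T'$,
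which is the forest of another heavy line of size $n$. It also reads $A$ and
$B$, which are output cells of lines of size $n/M$, with pins $a_z$ and $b_z$
that we again call input pins. The red weights are $4$ for $a_z$, $1$ for $b_z$,
$2$ for the switches of $T'$, and $3$ for the leaves of $T'$. Since $T'$ has
been turned by $\rho$, its trees and leaves are numbered from bottom to top, its
pairs of siblings are decreasing, and its cuts are increasing.

Heights are arranged as follows. Band $u$ contains, from top to bottom,
\[
\text{leaf $u$ of $T$}, \quad \text{gate } u, \quad
\text{leaf $u$ of $T'$}, \quad \text{fence } u.
\]
To form \emph{storey $z$}, stack bands $zM, \ldots, zM+M-1$ from the bottom up.
Insert the remaining points of tree $z$ of $T$ and tree $z$ of $T'$ outside the
bands, in any way compatible with the shapes of these trees. Then put $a_z$ at
the very top and $b_z$ at the very bottom. Stack the storeys in order from the
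bottom up. Above them put one more fence, and above this the guard of $T$.

The capacity is $c = H+t+4$. The line is in \emph{state $u$} if, with $z =
\lfloor u/M \rfloor$, its flipped points are exactly $a_z$, $b_z$, the cuts of
leaf $u$ in $T$ and in $T'$, and the output pins of index $u$. In any colouring,
we call a leaf \emph{open} if no point of its stem is flipped.

\begin{lem}\label{heavy}
Each state of a heavy line obeys the line. Conversely, suppose that a colouring
obeys the line and flips $a_z$ and $b_z$. Then the following hold.
\begin{enumerate}[label=(\roman*)]
\item No two siblings in tree $z$ of $T'$ are both flipped.
\item Every open leaf in tree $z$ of $T$ is flipped.
\item If leaf $u$ in tree $z$ of $T$ is open and leaf $v$ in tree $z$ of $T'$ is
flipped, then $u \le v$. If $u = v$, then all output pins of index $u$ are
flipped.
\end{enumerate}
\end{lem}

\begin{proof}
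Consider a red chain in state $u$, and let $z = \lfloor u/M \rfloor$. The chain
has weight at most $H$ in $T$ by Lemma \ref{tree}, and it has at most one point
in every other cell. If it misses $a_z$, its weight is therefore at most
$H+t+3+1 = c$. So suppose it contains $a_z$, in which case it has no point above
storey $z$. If it meets $T$ below storey $z$, then it misses $T'$ and $B$, whose
red points all lie in storey $z$. Its weight is then at most $4+H+t = c$.

In the remaining case its weight in $T$ is at most $H-3$, by Lemma \ref{tree},
and its total weight is at most $4+(H-3)+t+3+1 = c+1$. For equality it must
contain the stem of leaf $u$ of $T$, a point of every $O_j$, and leaf $u$ of
$T'$. By the last part of Lemma \ref{tree}, the only points of the output cells
with height between this stem and this leaf are those of gate $u$. So the chain
would contain a pin of gate $u$, and these pins are blue.

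For the converse, we exhibit in each case a red chain of weight $c+1$. If (i)
fails, take the guard of $T$, the top fence, the two siblings and $b_z$. If (ii)
fails at leaf $u$, take $a_z$, the path to leaf $u$, fence $u$ and $b_z$. If $v
< u$ in (iii), take $a_z$, the stem of leaf $u$ of $T$, fence $u$, leaf $v$ of
$T'$ and $b_z$. If $v = u$ and some pin of gate $u$ is red, take the same chain
with the bar of that pin in place of the fence.
\end{proof}

\section{Combining the lines}

Lemma \ref{heavy} gives only an inequality between the choices made in two
forests. To get equality, we join four heavy lines in a cycle. Each generation
has two such cycles, a tall rectangle and a wide one. Light lines force the two
cycles to agree, and provide a copy of the result on lines pointing the opposite
way. The next generation needs these because the owners of the cells $A$ and $B$
of a line must point in the same direction.

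Fix $g \ge 1$. Generation $i$ consists of the five lines in the following table,
where $R = 5(g+2-i)$, together with their images under $\rho$, $\rho^2$ and
$\rho^3$. The lines $P_i$, $Q_i$ are heavy and $U_i$, $V_i$, $W_i$ are light.
All have size $M^i$. For each cell of a line, the table gives the other line
through that cell. See Figure \ref{genfig}.
\[
\begin{array}{c|ll|ccccc}
 & \text{position} & \text{direction} & A & T & O_1, \ldots, O_t & T' & B \\
\hline
P_i & y = -R-4 & \text{east} & \rho^3 W_{i-1} & \rho^3 Q_i & U_i,\ V_i
 & \rho Q_i & \rho Q_{i-1} \\
Q_i & y = -R-2 & \text{east} & \rho^3 W_{i-1} & \rho^3 P_i
 & U_i,\ \rho^3 P_{i+1},\ \rho^3 Q_{i+1},\ V_i & \rho P_i & \rho Q_{i-1} \\
U_i & x = -R & \text{south} & Q_i & & W_i & & P_i \\
V_i & x = R+1 & \text{south} & Q_i & & W_i & & P_i \\
W_i & y = -R-3 & \text{west} & V_i & & \rho P_{i+1},\ \rho Q_{i+1} & & U_i
\end{array}
\]

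\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.3,>=stealth]
\foreach \ang/\col in {0/red,90/blue,180/red,270/blue} {
\begin{scope}[rotate=\ang]
\draw[thick,->] (-14,-10) -- (13,-10);
\draw[thick,->] (-14,-8) -- (13,-8);
\draw[->] (-6,-8) -- (-6,-10);
\draw[->] (7,-8) -- (7,-10);
\draw[->] (7,-9) -- (-6,-9);
\fill[\col] (-8.4,-10.4) rectangle (-7.6,-9.6);
\fill[\col] (-10.4,-8.4) rectangle (-9.6,-7.6);
\foreach \px/\py in {-5/-8,-3/-8,5/-9,3/-9}
 \draw[fill=white] (\px,\py) circle (0.25);
\end{scope}
}
\node[left] at (-14,-10) {$P_i$};
\node[left] at (-14,-8) {$Q_i$};
\node[below] at (-6,-10) {$U_i$};
\node[below] at (6.8,-10) {$V_i$};
\node[below] at (0,-11) {$W_i$};
\draw[dotted] (0,-11) -- (0,-9);
\end{tikzpicture}
\caption{One generation. Squares are forests, and circles are the cells read by
the next generation.}
\label{genfig}
\end{figure}

Note that $\rho$ and $\rho^3$ take the line $y = -a$ to the lines $x = a$ and $x
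= -a$. All the lines have distinct positions. Every cell is listed both by its
owner and by its reader, and their directions are related as required. The cells
also come in the right order along each line: their $x$-coordinates are
\begin{align*}
&-R-8,\ -R-2,\ -R,\ R+1,\ R+2,\ R+7 && \text{on } P_i, \\
&-R-8,\ -R-4,\ -R,\ -R+1,\ -R+3,\ R+1,\ R+4,\ R+7 && \text{on } Q_i, \\
&R+1,\ R-1,\ R-3,\ -R && \text{on } W_i,
\end{align*}
and their $y$-coordinates on $U_i$ and $V_i$ are $-R-2$, $-R-3$, $-R-4$.

We use generations $1, \ldots, g$. The lines of generations $0$ and $g+1$ only
mark positions, and have no capacities. A cell owned by generation $0$ and read
by generation $1$ is a single \emph{initial pin} of index $0$, with infinite
weight in the colour of its owner. The pins owned by generation $g$ and read by
generation $g+1$ are the \emph{final pins}, and have infinite weight in the
colour of their reader.

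Place each cell within distance $1/10$ of the crossing of its two lines. A
horizontal line prescribes the order of the $y$-coordinates of its points, and a
vertical line prescribes the order of the $x$-coordinates. (For generations $0$
and $g+1$, take any order compatible with the shapes of the cells.) Each point
is on exactly one line of each kind, so all these prescriptions can be met at
once, and every cell then has its required shape. Call the resulting weighted
permutation $X_0$.

\begin{lem}\label{sync}
If a colouring of $X_0$ obeys all lines of generations $1, \ldots, g$ and flips
all initial pins, then it flips a final pin.
\end{lem}

\begin{proof}
Suppose that, for some $z$, the input pins of index $z$ are flipped on all eight
heavy lines of generation $i$. This holds for $i = 1$ with $z = 0$. It suffices
to find $u$ such that all output pins of index $u$ in generation $i$ are
flipped, since the lemma then follows by induction.

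Let $\ell$ be a heavy line of generation $i$. By Lemma \ref{heavy}(i), applied
to the reader of the forest of $\ell$, no two siblings in tree $z$ of this
forest are both flipped. So by following unflipped switches we reach an open
leaf $u(\ell)$ of this tree. It is flipped, by (ii). Now (iii) gives
\begin{gather*}
u(P_i) \le u(\rho Q_i) \le u(\rho^2 P_i) \le u(\rho^3 Q_i) \le u(P_i), \\
u(Q_i) \le u(\rho P_i) \le u(\rho^2 Q_i) \le u(\rho^3 P_i) \le u(Q_i).
\end{gather*}
All of these are therefore equalities. By (iii) again, each heavy line $\ell$
has its output pins of index $u(\ell)$ flipped.

Lemma \ref{light} for $U_i$ gives $u(Q_i) \le u(P_i)$, and for $\rho U_i$ it
gives $u(\rho Q_i) \le u(\rho P_i)$. Hence all eight numbers $u(\ell)$ have the
same value $u$. By Lemma \ref{light}, the output pins of index $u$ are flipped
on all the lines $\rho^j U_i$ and $\rho^j V_i$, and so also on all the lines
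$\rho^j W_i$.
\end{proof}

It remains to enforce all the capacities with one pair $(r,s)$. Adding them up
would give $r$ of order $gd$, which is too much. However, the forests of the
horizontal lines all lie on two diagonals, so a red chain can meet only two of
them.

\begin{prop}\label{lower}
If $g, d \ge 1$ and $r, s \ge 240g+16d+15$, then $C(r,s) \ge 2^{gd}$.
\end{prop}

\begin{proof}
Call the horizontal lines of generations $1, \ldots, g$ \emph{rows}, and number
them $1, \ldots, 10g$ from the top. The forests of $P_i$ and $Q_i$ are at
$(-R-2,-R-4)$ and $(-R-4,-R-2)$. So the forest owned by a heavy row at height
$y$ is always at $(y-2,y)$ or $(y+2,y)$.

Take a large integer $\Delta$. For each row, at height $y$ say, and each $\delta
\in \{-\Delta, -2, 2, \Delta\}$, we add a \emph{wall} close to $(y + \delta +
\frac12, y)$, unless the row owns a forest at $(y+\delta, y)$. A wall is an
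increasing sequence of points of infinite blue weight and a common red weight,
which we call the weight of the wall. It has one point in each gap between
consecutive heights of the points of $X_0$ on the row, including the gaps above
and below them all. Within a gap, the points of the different walls form a
decreasing sequence. We call the walls with $\delta = -\Delta$ and $\delta =
\Delta$ the \emph{left} and \emph{right} walls, and choose $\Delta$ so that they
lie to the left and to the right, respectively, of $X_0$ and of the walls with
$\delta = \pm 2$.

Walls with $\delta = \pm 2$ have weight $H$, and the left wall of row $j$ has
weight $24j$. The weight of the right wall is chosen so that the capacity of the
row and the weights of its walls add up to $r$. It equals $r - 24j - 2H - e$,
where $e = t+4$ for a heavy row and $e = t+1$ for a light row. Since $t \le 4$,
it is at least $r - 240g - 16d - 14 > 0$.

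Add walls to the vertical lines in the same way, turning the picture by $\rho$
and using $s$ in place of $r$. We choose the new points so that no two points
share a coordinate, and call the result $X$.

We first claim that $X$ has no $(r,s)$-good colouring. In such a colouring the
walls of the rows are red. Any red chain of $X_0$ on a row extends by one point
from each wall of that row: use the gap just below the last point of the chain
to the left of the wall, or the top gap if there is no such point. So the weight
of the chain is at most the capacity. The same holds for vertical lines.
Moreover, the infinite weights ensure that all initial pins are flipped, and
that no rigid point or final pin is flipped. This contradicts Lemma \ref{sync}.

Now let $0 \le w < M^g$, and let $D_w$ be the set of final pins of index $w$. We
claim that $X \setminus D_w$ has a good colouring. Put every line of generation
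$i$ in state $\lfloor w/M^{g-i} \rfloor$, and give each wall the colour of its
line. The states agree on shared cells, and they obey the lines by Lemmas
\ref{light} and \ref{heavy}. Once $D_w$ is removed, every red point is on a row
or on a wall of a row. By symmetry it is enough to consider red chains.

A red chain confined to one row and its walls has weight at most $r$, by the
choice of the right wall. So consider a red chain that starts in row $j$ and
ends in row $j' > j$. For each $\delta$, the walls and forests belonging to that
value of $\delta$ lie in increasing position, so the chain meets at most one of
them. Those with $\delta = \pm 2$ thus contribute at most $2H$. A point of a
left wall can only come first in the chain, and contributes at most $24j$. A
point of a right wall can only come last, and contributes at most $r-24j'-2H$.
In each row, the cells $A$, $O_1, \ldots, O_t$, $T'$, $B$ contribute at most
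$4+t+3+1 \le 12$. The total is at most
\[ r - 24(j'-j) + 12(j'-j+1) \le r. \]

The $M^g = 2^{gd}$ sets $D_w$ are disjoint, so Lemma \ref{weights} completes the
proof.
\end{proof}

\begin{cor}\label{lowercor}
For $r \ge s \ge 1$ we have $C(r,s) \ge 2^{s^2/15360 - O(s)}$. Hence
\[ C(k) \ge 2^{k^2/61440 - O(k)}. \]
\end{cor}

\begin{proof}
We may assume that $s$ is large. Apply Proposition \ref{lower} with $g = \lfloor
(s-15)/480 \rfloor$ and $d = \lfloor (s-15)/32 \rfloor$. For the second
statement, use Lemma \ref{pass} with $s = \lfloor k/2 \rfloor$.
\end{proof}

\section{Upper bounds}

In this section there are no weights. We start as in the argument of Feder and
Hell \cite{feder}, in the form given in \cite[Section 6]{warn}. The good
colourings obtained by deleting single points of a critical permutation differ
from each other in only $O(rs)$ places, and each difference is explained by a
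chain. Following all of these chains costs a factor of about $r$ for each
difference. We will show that in the plane $O(s)$ of the chains are enough to
identify the deleted point.

We need the following way of merging two sequences. The \emph{box} of a monotone
sequence is the open axis-parallel rectangle with its first and last points as
opposite corners. The \emph{quadrants} at a point are open, and are named by
compass directions.

\begin{lem}\label{merge}
Let $v_0, \ldots, v_{m+1}$ and $v'_0, \ldots, v'_{m+1}$ be decreasing sequences.
Suppose that $v_0$ and $v'_0$ are equal or in decreasing position, and likewise
$v_{m+1}$ and $v'_{m+1}$. Suppose also that one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item We have $v_0 = v'_0$ or $v_{m+1} = v'_{m+1}$.
\item There is a point $o$ in both boxes such that, for $1 \le i \le m$, the
points $v_i$ and $v'_i$ lie in the same quadrant at $o$ and are equal or in
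increasing position.
\end{enumerate}
Then there is a decreasing sequence $u_1, \ldots, u_m$, lying in both boxes,
with $u_i \in \{v_i, v'_i\}$ for all $i$.
\end{lem}

\begin{proof}
In case (a) one box contains the other, and we use the sequence with the smaller
box.

In case (b), both sequences start in the north-west quadrant at $o$, pass
through at most one other quadrant, and finish in the south-east quadrant. After
a half turn we may assume that they avoid the south-west quadrant. We define
$u_0, \ldots, u_{m+1}$ as follows. In the north-west, follow the sequence whose
first point is lower. In the south-east, follow the sequence whose last point is
higher. Ties are broken arbitrarily. In the north-east, let $u_i$ be the lower
of $v_i$ and $v'_i$, which is their coordinatewise minimum.

We check that $u_{i+1}$ is below and to the right of $u_i$. This is clear if
they lie in the same quadrant or in opposite quadrants. If $u_i$ is in the
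north-west and $u_{i+1}$ in the north-east, then $u_{i+1}$ is to the right of
$u_i$, and is no higher than the successor of $u_i$ in its own sequence. If
$u_i$ is in the north-east and $u_{i+1}$ in the south-east, then $u_i$ is above
$u_{i+1}$, and is no further right than the predecessor of $u_{i+1}$ in its own
sequence. So $u_0, \ldots, u_{m+1}$ is decreasing. Its box is the intersection
of the two given boxes.
\end{proof}

Let $r \ge s \ge 1$, and let $\pi$ be $(r,s)$-critical. Deleting a point,
colouring the rest, and putting the point back in red gives an $(r+1,s)$-good
colouring of $\pi$. Fix this as the \emph{default} colouring, with its $r+1$ red
tracks and $s$ blue tracks as in Lemma \ref{good}. From now on, a point is
\emph{flipped} if it does not have its default colour.

For each $p \in \pi$, choose an $(r,s)$-good colouring $\chi_p$ of $\pi
\setminus \{p\}$ with as few flipped points as possible. Let $F_p$ consist of
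these flipped points together with $p$. The flipped points on a red track form a
blue chain, and vice versa, so
\[ |F_p| \le (r+1)s + sr + 1. \]

Let $w \in F_p$, and modify $\chi_p$ by giving $w$ its default colour. The
result is not good: this follows from the choice of $\chi_p$ if $w \ne p$, and
from the fact that $\pi$ is not $(r,s)$-coverable if $w = p$. So $w$ now lies on
a red chain of $r+1$ points or a blue chain of $s+1$ points. Fix such a chain.
The \emph{witness} of $w$ is the longest run of consecutive points of the chain
that contains $w$ and no other point of $F_p$. It is a chain in the default
colouring.

The two \emph{ends} of $w$ are the points of the chain just before and just
after the witness. They belong to $F_p$, and their default colour is opposite to
that of $w$. If either is missing, we use instead the appropriate \emph{corner}
of a fixed large square around $\pi$, so that the witness and its ends still
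form a decreasing sequence in the red case and an increasing sequence in the
blue case. The \emph{box} of $w$ is the box of this sequence. All these notions
depend on $p$. They have the following property.
\begin{quote}
$(*)$ Let $J$ be a chain in the default colouring that lies in the box of $w$
and has the same colour and length as the witness of $w$. Then $J$ meets $F_p$.
\end{quote}
Otherwise we could substitute $J$ for the witness and get a chain in $\chi_p$
that is too long.

Next we draw a grid. For each red track $I$ and blue track $D$, choose a point
$o(I,D)$, sharing no coordinate with a point of $\pi$, such that $I$ lies in the
north-east and south-west quadrants at $o(I,D)$ and $D$ lies in the other two.
To find one, extend $I$ and $D$ to the graphs of an increasing and a decreasing
bijection of $\mathbb R$, and take their crossing. Then move it slightly along
one of the graphs, using that of $I$ if the crossing belongs to $I$ and that of
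$D$ otherwise. The \emph{grid lines} are the horizontal and vertical lines
through the points $o(I,D)$. They cross in at most $(r+1)^2s^2$ \emph{grid
points}.

The \emph{trail} of $p$ is the sequence $w_0, w_1, \ldots$ in $F_p$ defined as
follows. Start with $w_0 = p$. If an end of $w_j$ is a corner, or the box of
$w_j$ contains a grid point, then stop. Otherwise the box misses all horizontal
grid lines or misses all vertical grid lines. If it misses the horizontal ones,
let $w_{j+1}$ be the right-hand end of $w_j$. If not, let $w_{j+1}$ be the upper
end.

\begin{lem}\label{trail}
The points of a trail are distinct. At most $s$ of them are blue by default, and
at most $s+1$ are red by default.
\end{lem}

\begin{proof}
By construction, the trail never crosses a grid line leftwards or downwards, and
default colours alternate along it. Suppose $w_i$ and $w_j$ lie on the same blue
track $D$, with $i < j$. Let $I$ be the red track containing $w_{i+1}$. Each of
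$w_i$, $w_j$ lies north-west or south-east of $o(I,D)$. The trail cannot get
from either of these quadrants to the other, nor can it leave one and return. So
$w_{i+1}$ lies in the same quadrant as $w_i$, contrary to the choice of
$o(I,D)$.

Thus each blue track is visited at most once, which gives both bounds. Since
each point of the trail determines the next and the trail is finite, no point is
repeated.
\end{proof}

Let $w_0, \ldots, w_h$ be the trail of $p$, so $h \le 2s$. The \emph{type} of
$p$ records the following data.
\begin{itemize}
\item The number $h$.
\item For each $j \le h$: the default colour of $w_j$, the length of its
witness, and its position in the witness; for each of its two ends, the track
containing it or the fact that it is a corner; and, if $j < h$, which end is
$w_{j+1}$.
\item If neither end of $w_h$ is a corner: a grid point $o$ in the box of $w_h$,
and, for each point of the witness of $w_h$ in turn, its track and its quadrant
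at $o$.
\end{itemize}
Track numbers strictly increase along a witness, so the last item takes at most
$(r+1)^2s^2 \cdot 2^{r+1} \cdot 4^{r+1}$ values. For each $j$, the number of
possibilities in the second item is bounded by a polynomial in $r$. Hence there
are $2^{O(r + s\log r)}$ types.

We count the points of each type by a random argument, of the kind used for
Tuza's version \cite{tuza} of the Bollob\'as set-pairs inequality. A
\emph{marking} assigns to each point of $\pi$ one of the marks $+, -, 0, 1,
\ldots, 2s$. Let $K_p$ be the union of the witnesses of $w_0, \ldots, w_h$, with
the points $w_j$ removed. Then $K_p$ is disjoint from $F_p$, and $|K_p| \le
(s+1)r + s^2$ by Lemma \ref{trail}. We say that $p$ \emph{fits} a marking if
each $w_j$ is marked $j$, the other points of $F_p$ are marked $-$, and the
points of $K_p$ are marked $+$.

\begin{lem}\label{unique}
At most one point of each type fits any given marking.
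\end{lem}

\begin{proof}
Suppose that $p$ and $p'$ have the same type and fit the same marking. Let their
trails be $w_0, \ldots, w_h$ and $w'_0, \ldots, w'_h$. We prove that $w_j =
w'_j$ by downward induction on $j$. The case $j = 0$ is the lemma.

Apply Lemma \ref{merge} to the witnesses of $w_j$ and $w'_j$, each extended by
its ends, reflecting the plane first if they are blue. Corresponding ends are
the same corner or lie on the same track of the opposite colour, so the first
hypothesis holds. If $j < h$ then (a) holds, because $w_{j+1} = w'_{j+1}$. If $j
= h$ and some end is a corner, then again (a) holds. In the remaining case, the
last item of the type gives (b).

We obtain a chain $J$ in the default colouring that lies in both boxes. By
$(*)$, it meets both $F_p$ and $F_{p'}$. Since $w_j$ and $w'_j$ have the same
position in their witnesses, one point of $J$ is marked $j$ and all the others
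are marked $+$. No point of $F_p \cup F_{p'}$ is marked $+$, so the point of $J$
marked $j$ lies in both $F_p$ and $F_{p'}$. It therefore equals both $w_j$ and
$w'_j$.
\end{proof}

\begin{prop}\label{upper}
For $r \ge s \ge 1$ we have $C(r,s) \le 2^{3rs + s^2 + O(r + s\log r)}$. In
particular, $C(r,s) \le 2^{O(rs)}$.
\end{prop}

\begin{proof}
Mark the points of $\pi$ independently at random, using each sign with
probability $\frac{r}{2(r+1)}$ and each number with probability
$\frac{1}{(r+1)(2s+1)}$. For every $p$ we have $|F_p| + |K_p| \le N$, where $N =
3rs + s^2 + r + s + 1$. So $p$ fits with probability at least
\[
2^{-N} \Bigl(1 + \frac1r\Bigr)^{-N} \bigl((r+1)(2s+1)\bigr)^{-(2s+1)}
\ge 2^{-3rs - s^2 - O(r + s\log r)}.
\]
By Lemma \ref{unique}, the expected number of points that fit is at most the
number of types, which is $2^{O(r + s\log r)}$. This gives the required bound on
the length of $\pi$.
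\end{proof}

\begin{cor}
We have $C(k) \le 2^{k^2 + O(k\log k)}$. Hence $C(k) = 2^{\Theta(k^2)}$.
\end{cor}

\begin{proof}
If $r \ge s$ and $r+s = k$, then $3rs + s^2 \le k^2$. So the first statement
follows from Lemma \ref{pass}, Proposition \ref{upper}, and the facts that
$C(r,s) = C(s,r)$ and $C(k,0) = k+1$. The matching lower bound is Corollary
\ref{lowercor}.
\end{proof}

\section{Open questions}

We do not know whether $k^{-2}\log_2 C(k)$ converges. Our results place its
limit points between $1/61440$ and $1$, and we see no reason to expect either
value to be the truth.

Corollary \ref{lowercor} and Proposition \ref{upper} show that $\log C(r,s)$ has
order $rs$ when $r$ and $s$ are within a constant factor of each other. They
leave a gap when $r$ is much larger than $s$, because our construction uses
trees of the same depth in both colours. What is the order of $\log C(r,s)$ in
that range?

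Finally, the largest perfect graph that is minimal subject to having no
partition into $k$ cliques and independent sets has between $2^{\Omega(k^2)}$
and $2^{O(k^2\log k)}$ vertices. It would be interesting to know whether the
logarithm can be removed there as well.

\end{document}
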